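\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\inte}{int}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\title{The Wecken property for $(n,m)$-valued pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least number of coincidence points in the homotopy class of a pair $(f,g)$, where $f$ is an $n$-valued and $g$ an $m$-valued map between closed topological manifolds of equal dimension $d\neq 2$. The manifolds need not be orientable or triangulable. This extends a theorem of Dekimpe and De Weerdt for $m=1$. The minimum is the least possible largest row or column sum of a matrix that counts the essential classes, and a closed formula gives it up to an error of at most one. The proof is a reduction to single-valued maps. We show that this reduction is valid for a domain of dimension $p$ and a target of dimension $d$ if and only if $p\leq 2d-3$ or $d=1$.
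\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\multimap Y$ be an $n$-valued map and $g:X\multimap Y$ an $m$-valued map. The coincidence set of the pair $(f,g)$ is
\[
\Coin(f,g)=\{x\in X\mid f(x)\cap g(x)\neq\varnothing\},
\]
and the basic problem of Nielsen coincidence theory is to find the number
\[
\MC[f,g]=\min\{\#\Coin(f',g')\mid f'\simeq f,\ g'\simeq g\}\in\NN\cup\{\infty\}.
\]
Here the homotopies run through $n$-valued and $m$-valued maps respectively, and $\NN$ contains $0$. A result identifying this minimum with a Nielsen number is called a Wecken theorem. We first recall the cases in which such a result is available.

\subsection{Single-valued pairs}

Suppose $n=m=1$, and $X$ and $Y$ are closed manifolds of equal dimension. The Nielsen number $N(f,g)$ counts the coincidence classes with non-zero index or, in the absence of orientations, with non-zero semi-index. These classes are called essential. The following theorem is due to Schirmer \cite{schirmer-coin} for orientable triangulable manifolds, to Dobre\'nko and Jezierski \cite{DJ} for smooth manifolds, and to Jezierski \cite{jezierski} in general.

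\begin{thm}\label{thm:classical}
For single-valued maps $f,g$ between closed connected topological manifolds of equal dimension $d\geq3$, one has $\MC[f,g]=N(f,g)$.
\end{thm}

The equality also holds for $d=1$, where both numbers are $|\deg f-\deg g|$, and it fails for $d=2$ \cite{jiang}. For smooth manifolds of different dimensions, Koschorke defined a Nielsen number using normal bordism. He proved that it is the least number of \emph{path components} of the coincidence set if $\dim X\leq2\dim Y-3$ \cite[Theorem 1.10]{koschorke}.

\subsection{$(n,1)$-valued pairs}

Schirmer \cite{schirmer3} proved a Wecken theorem for fixed points of $n$-valued maps. Dekimpe and De Weerdt \cite[Section 3]{DD} generalised it to coincidences of an $n$-valued map with a single-valued map, for closed orientable triangulable manifolds of equal dimension at least $3$.

They also explained why the restriction $m=1$ matters. If $n,m\geq2$, several pairs of branches can meet above the same point of $X$. The relation on $\Coin(f,g)$ proposed by Brown and Kolahi \cite{BK} is then not transitive, so it does not partition $\Coin(f,g)$ into classes.

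\subsection{Graph intersections}

Graff, Staecker and \.Zeromski \cite{GSZ} restored the partition by replacing $\Coin(f,g)$ with the intersection of the graphs $\Gamma_f,\Gamma_g\subseteq X\times Y$. Their Nielsen numbers are lower bounds for $\#(\Gamma_f\cap\Gamma_g)$, and they proved sharpness for maps of the circle. However, as they point out, the number of essential classes is not a lower bound for $\#\Coin(f,g)$. They give a $(2,3)$-valued pair on the circle with five essential classes and three coincidence points.

\subsection{The minimum problem for $(n,m)$-valued pairs}

Our aim is to determine $\MC[f,g]$ itself, for all $n$ and $m$. Throughout, $X$ and $Y$ are closed connected topological manifolds of dimensions $p\geq1$ and $d\geq1$. Consider the $nm$-fold covering space
\[
Z=\{(x,y,y')\mid x\in X,\ y\in f(x),\ y'\in g(x)\}
\]
of $X$, with the single-valued maps $\bar f(x,y,y')=y$ and $\bar g(x,y,y')=y'$. The group $\Pi=\pi_1(X,x_0)$ acts on the fibre
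\[
E=f(x_0)\times g(x_0)\cong\{1,\ldots,n\}\times\{1,\ldots,m\}.
\]
Its orbits $O$ correspond to the components $Z_O$ of $Z$. We write $\bar f_O,\bar g_O:Z_O\to Y$ for the restrictions of $\bar f,\bar g$.

View $E$ as the set of positions in an $n\times m$ matrix, and call a row or column a \emph{line}. For a matrix $A$ and a subset $T\subseteq E$, let $A(T)$ be the sum of the entries in $T$. Let $\|A\|$ be the maximum of $A(L)$ over all lines $L$. Given a number $w_O\in\NN$ for each orbit, put
\begin{equation}\label{eq:mu}
\mu(w)=\min\{\|A\|\mid A\in\NN^{n\times m},\ A(O)=w_O\text{ for all }O\}.
\end{equation}
We put $\mu(w)=\infty$ if some $w_O$ is infinite.

\begin{df}\label{df:N}
Suppose $p=d$, and write $N_O=N(\bar f_O,\bar g_O)$. The \emph{Nielsen number} of $(f,g)$ is $N(f,g)=\mu((N_O)_O)$. We also put $\nu(f,g)=\|\bar A\|$, where $\bar A$ is the matrix with entry $N_O/\#O$ in each position of $O$.
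\end{df}

For $m=1$ there is only one column, so $N(f,g)$ is the total number of essential classes. Our main result is:

\begin{thm}\label{thm:wecken}
Let $X$ and $Y$ be closed connected topological manifolds of equal dimension $d\neq2$. For every $(n,m)$-valued pair $f,g:X\multimap Y$,
\[
\MC[f,g]=N(f,g)\in\bigl\{\lceil\nu(f,g)\rceil,\ \lceil\nu(f,g)\rceil+1\bigr\}.
\]
If $d\geq3$, there is a single map $f'\simeq f$ such that
\[
\#\Coin(f',g)=N(f,g)\qquad\text{and}\qquad\#(\Gamma_{f'}\cap\Gamma_g)=\sum_O N_O,
\]
and the second number is also minimal in the homotopy class of $(f,g)$.
\end{thm}

Both values $\lceil\nu\rceil$ and $\lceil\nu\rceil+1$ occur, already on tori. The case $m=1$ is the Wecken theorem of \cite{DD}, without the assumptions of orientability and triangulability. The last assertion shows that the geometric Nielsen number of \cite{GSZ} is sharp on manifolds of equal dimension at least $3$ (see Remark \ref{rmk:compare}).

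Theorem \ref{thm:wecken} comes from a reduction to single-valued maps that does not need equal dimensions. We determine the exact range in which this reduction is valid.

\begin{thm}\label{thm:range}
Fix $(n,m)\neq(1,1)$ and $p,d\geq1$. The equality
\begin{equation}\label{eq:reduction}
\MC[f,g]=\mu\bigl((\MC[\bar f_O,\bar g_O])_O\bigr)
\end{equation}
holds for all $(n,m)$-valued pairs from a closed connected $p$-manifold to a closed connected $d$-manifold if and only if $p\leq2d-3$ or $d=1$.
\end{thm}

For $p\leq2d-3$ we also extend Koschorke's theorem to multivalued maps (Theorem \ref{thm:components}).

\subsection{Overview of the paper}

Section \ref{sec:def} sets up the covering spaces and proves the lower bound in \eqref{eq:reduction}. Treating an $n$-valued map as a single-valued map on a finite cover is the point of view of Crabb \cite{crabb}. Finite covers are also the main tool of \cite{DD}, and of Gon\c{c}alves, Mau\'es and Vendr\'uscolo \cite{GMV}, who write the Nielsen fixed point number of an $n$-valued map as a sum of coincidence numbers.

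The difficulty in the upper bound is that a homotopy of $(\bar f,\bar g)$ need not come from a homotopy of $(f,g)$. It may move $m$ copies of one branch of $f$ independently, and it may let different branches collide. In section \ref{sec:real} we overcome this by obstruction theory with path spaces. For single-valued problems this method was used by Fadell and Husseini \cite{FH}, and together with the Blakers--Massey theorem by Klein and Williams \cite{KW}.

Section \ref{sec:wecken} contains the resulting minimum theorems, and section \ref{sec:formulas} compares $N(f,g)$ with $\nu(f,g)$. In section \ref{sec:rest} we treat $d=1$, give counterexamples for all $d\geq2$ and $p\geq2d-2$, and complete the proofs of Theorems \ref{thm:wecken} and \ref{thm:range}.

\section{Definitions}\label{sec:def}

Let $F_n(Y)$ be the space of ordered $n$-tuples of distinct points of $Y$, and $D_n(Y)=F_n(Y)/\Sigma_n$. An $n$-valued map $X\multimap Y$ is the same as a continuous map $X\to D_n(Y)$; see \cite{BG}. It is \emph{split} if it lifts to $F_n(Y)$. We write $I=[0,1]$, and $\dim$ denotes covering dimension.

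\subsection{The covering spaces of a pair}

The graphs $\Gamma_f$ and $\Gamma_g$ are covering spaces of $X$ with $n$ and $m$ sheets. The second projections $\phi:\Gamma_f\to Y$ and $\psi:\Gamma_g\to Y$ are \emph{fibrewise injective}, i.e.\ injective on the fibre over each $x\in X$. The space $Z$ is the fibre product of the graphs. Denote its projections by
\[
r:Z\to\Gamma_f,\qquad s:Z\to\Gamma_g,\qquad \pi:Z\to X,
\]
so that $\bar f=\phi r$ and $\bar g=\psi s$.

Every covering space of $X\times I$ is the product of a covering space of $X$ with $I$. Hence the $n$-valued homotopies starting at $f$ correspond to the homotopies of $\phi$ through fibrewise injective maps, and likewise for $g$. If such homotopies end at $\phi'$ and $\psi'$, with corresponding pair $(f',g')$, and $C=\Coin(\phi'r,\psi's)$, then
\begin{equation}\label{eq:C}
\Gamma_{f'}\cap\Gamma_{g'}\cong C\qquad\text{and}\qquad\Coin(f',g')=\pi(C).
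\end{equation}

\subsection{Matchings}

\begin{df}
A subset $C\subseteq Z$ is a \emph{matching} if both $r$ and $s$ are injective on $C$.
\end{df}

The set $C$ in \eqref{eq:C} is a matching. Indeed, if $z,z'\in C$ and $r(z)=r(z')$, then $\psi's(z)=\psi's(z')$. So $s(z)=s(z')$, and $z=z'$. The argument for $s$ is the same.

\begin{lem}\label{lem:konig}
If all $w_O$ are finite, then $\mu(w)$ is the minimum of $\#\pi(C)$ over all matchings $C$ with $\#(C\cap Z_O)=w_O$ for all $O$.
\end{lem}

\begin{proof}
For each $x\in X$ choose a path to $x_0$, and use it to identify $\pi^{-1}(x)$ with $E$. Then $Z_O\cap\pi^{-1}(x)$ corresponds to $O$, and the fibres of $r$ and $s$ correspond to the rows and columns. Thus a matching $C$ amounts to a family of matrices $A_x$ with entries in $\{0,1\}$ and $\|A_x\|\leq1$. If $C$ is as in the statement, then $A=\sum_xA_x$ satisfies $A(O)=w_O$ and $\|A\|\leq\#\pi(C)$.

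Conversely, by K\"onig's edge colouring theorem \cite{konig}, a matrix $A\in\NN^{n\times m}$ with $\|A\|=k$ is a sum of $k$ matrices with entries in $\{0,1\}$ and line sums at most $1$. Placing these over $k$ distinct points of $X$ gives a matching $C$ with $\#(C\cap Z_O)=A(O)$ and $\#\pi(C)\leq k$.
\end{proof}

\begin{cor}\label{cor:lower}
In all dimensions, $\MC[f,g]\geq\mu((\MC[\bar f_O,\bar g_O])_O)$. If $p=d$, then $N(f,g)$ is a homotopy invariant and $N(f,g)\leq\MC[f,g]$.
\end{cor}

\begin{proof}
The function $\mu$ is non-decreasing in each $w_O$, since lowering an entry of a matrix does not increase any line sum. The matching $C$ in \eqref{eq:C} has at least $\MC[\bar f_O,\bar g_O]$ points in $Z_O$, and it is finite if $\pi(C)$ is. Now apply Lemma \ref{lem:konig}. The second statement follows because $N_O$ is a homotopy-invariant lower bound for $\MC[\bar f_O,\bar g_O]$.
\end{proof}

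\begin{rmk}\label{rmk:compare}
A path in $Z$ is a path in $X$ together with a branch of $f$ and a branch of $g$ along it. So the non-empty coincidence classes of $(\bar f,\bar g)$ are the graph intersection classes of \cite{GSZ}. Let $p=d$. An essential class of $(\bar f,\bar g)$ cannot vanish under a homotopy of $(f,g)$. Hence the geometric Nielsen number of \cite{GSZ}, which counts the classes that cannot vanish, lies between $\sum_ON_O$ and the least number of graph intersections. By Theorem \ref{thm:wecken}, all three agree for $d\geq3$.

For $m=1$, the classes are also those of \cite{DD}. In the oriented setting of that paper the indices agree as well, since for a finite coincidence set both are sums of the local indices of the branches. So Definition \ref{df:N} extends the Nielsen number of \cite{DD}.
\end{rmk}

\section{Realising coincidence sets}\label{sec:real}

The following theorem says that, for sets of small dimension, being a matching is the only additional condition that the multivalued problem imposes.

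\begin{thm}\label{thm:real}
Suppose $p\leq2d-3$. Let $C\subseteq Z$ be the coincidence set of a pair of single-valued maps homotopic to $(\bar f,\bar g)$. If $C$ is a matching and $\dim C\leq d-2$, then $\phi$ is homotopic through fibrewise injective maps to a map $\phi''$ with $\Coin(\phi''r,\bar g)=C$.

In particular, there is a map $f'\simeq f$ with $\Gamma_{f'}\cap\Gamma_g\cong C$ and $\Coin(f',g)=\pi(C)$.
\end{thm}

We first construct the deformation near $\pi(C)$, by general position. Then we extend it over the rest of $X$, by comparing two path spaces.

\subsection{General position}

As $Y$ is only a topological manifold, we prove the form of general position that we need.

\begin{lem}\label{lem:gp}
Let $u,v:T\to W$ be locally injective maps of compact metric spaces with $\Coin(u,v)=\varnothing$ and $\dim T<d$. Let $W_0\subseteq W$ be closed, and let $h:W\to Y$ be a map such that $hu(\tau)\neq hv(\tau)$ whenever $u(\tau),v(\tau)\in W_0$. Then $h$ is homotopic relative to $W_0$ to a map $h'$ with $\Coin(h'u,h'v)=\varnothing$.
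\end{lem}

\begin{proof}
Let $\tau\in\Coin(hu,hv)$. One of $u(\tau),v(\tau)$ lies outside $W_0$; say $u(\tau)$. Choose a chart $B\cong\RR^d$ around $hu(\tau)$, and a compact neighbourhood $W_\tau\subseteq h^{-1}(B)$ of $u(\tau)$ which misses $W_0$ and $v(\tau)$. Then choose a compact neighbourhood $T_\tau$ of $\tau$ on which $u$ is injective, with
\[
u(T_\tau)\subseteq\inte W_\tau,\qquad v(T_\tau)\subseteq h^{-1}(B)\setminus W_\tau .
\]
Since $\dim T_\tau<d$, the map $hu-hv:T_\tau\to\RR^d$ can be made nowhere zero by adding an arbitrarily small map \cite[Theorem VI.1]{HW}. Regard this correction as a map on $u(T_\tau)$, extend it to an equally small map $W\to\RR^d$ supported in $W_\tau$, and add it to $h$ in the chart. This is a homotopy relative to $W_0$ which removes all coincidences in $T_\tau$. The same can be done for any map close enough to $h$.

Cover the compact set $\Coin(hu,hv)$ by the interiors of finitely many sets $T_\tau$, and treat these in turn. Having no coincidences on a compact set is an open condition. So if the corrections are small enough, they create no coincidences on the sets already treated, or outside the union of the interiors.
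\end{proof}

\subsection{Deformation near the coincidence set}

Let $C$ be as in Theorem \ref{thm:real}, and put $K=\pi(C)$. The set $K$ is a finite union of compact sets homeomorphic to subsets of $C$. So $K$ and its finite covering spaces have dimension at most $d-2$, and their products with $I$ have dimension less than $d$.

\begin{lem}\label{lem:local}
There are a map $\phi'$, homotopic to $\phi$ through fibrewise injective maps, and a homotopy $H':Z\times I\to Y$ such that
\begin{itemize}
\item $H'_0=\phi'r$ and $\Coin(H'_1,\bar g)=C$;
\item $H'$ is stationary on $\pi^{-1}(V)$ for some open neighbourhood $V$ of $K$.
\end{itemize}
\end{lem}

\begin{proof}
By a theorem of Brooks \cite{brooks}, every coincidence set obtained by deforming two maps into a manifold can be obtained by deforming only the first. So there is a homotopy $H$ from $\bar f$ to a map $b:Z\to Y$ with $\Coin(b,\bar g)=C$.

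Fix a metric $\rho$ on $Y$, and $\gamma>0$ such that distinct points of any set $g(x)$ have distance at least $\gamma$. The local homeomorphisms $r$ and $s$ are injective on the compact set $C$, hence on an open neighbourhood $U^+$ of it. Let $U\subseteq U^+$ be a compact neighbourhood of $C$ on which $\rho(b,\bar g)<\gamma/2$. Then:
\begin{itemize}
\item[(a)] if $z\neq z'$ lie in $U$ and $\pi(z)=\pi(z')$, then $b(z)\neq b(z')$;
\item[(b)] if $z\notin C$, $z'\in U$ and $r(z)=r(z')$, then $b(z')\neq\bar g(z)$.
\end{itemize}
Indeed, (b) is clear if $z=z'$. In all other cases $s(z)\neq s(z')$, so that $\rho(\bar g(z),\bar g(z'))\geq\gamma$.

\smallskip\noindent\emph{Step 1: construction of $\phi'$.}
Let $\lambda:Z\to I$ be equal to $1$ on $U$, with support in $U^+$. Define $h:\Gamma_f\times I\to Y$ by
\[
h(r(z),t)=H(z,\lambda(z)t)\quad(z\in U^+),\qquad h(w,t)=\phi(w)\quad(w\notin r(U^+)).
\]
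We apply Lemma \ref{lem:gp} to the map $h\sqcup\psi$ on $W=(\Gamma_f\times I)\sqcup\Gamma_g$, with
\[
W_0=(\Gamma_f\times\{0\})\cup(r(U)\times\{1\})\cup\Gamma_g .
\]
We take $T=T'\sqcup T''$, where
\begin{itemize}
\item $T'$ consists of the triples $(w,w',t)$ with $t\in I$ and $w\neq w'$ in $\Gamma_f$ over the same point of $K$, and $u,v$ send such a triple to $(w,t)$ and $(w',t)$;
\item $T''=\pi^{-1}(K)\setminus\inte U$, with $u(z)=(r(z),1)$ and $v(z)=s(z)$.
\end{itemize}
The hypothesis on $W_0$ holds by (a), (b) and the fibrewise injectivity of $\phi$. Let $h':\Gamma_f\times I\to Y$ be the resulting map.

All $h'_t$ are fibrewise injective over $K$, hence by compactness over one open neighbourhood of $K$. Choose $\kappa:X\to I$ with support in this neighbourhood and equal to $1$ near $K$. For $w\in\Gamma_f$ over $x$, put $\phi_t(w)=h'(w,\kappa(x)t)$. This is a homotopy through fibrewise injective maps, from $\phi$ to a map $\phi'$. On the neighbourhood $U_1=U\cap(\kappa\pi)^{-1}(1)$ of $C$ we have $\phi'r=b$. Together with the conclusion on $T''$, this gives
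\begin{equation}\label{eq:overK}
\Coin(\phi'r,\bar g)\cap\pi^{-1}(K)=C.
\end{equation}

\smallskip\noindent\emph{Step 2: a homotopy that is stationary near $C$.}
Let $H^1$ be the homotopy from $\phi'r$ to $b$ given by the reverse of $\phi_tr$, followed by $H$. For $z\in U_1$, the loop $H^1(z,-)$ is the reverse of $h'(r(z),-)$ followed by $h(r(z),-)$. Since $h'\simeq h$ relative to $W_0$, these loops can be contracted relative to their endpoints, continuously in $z\in U_1$.

Choose $\chi:Z\to I$ with support in $U_1$ and equal to $1$ on a compact neighbourhood $U_2$ of $C$. At each $z\in U_1$, run the contraction up to time $\chi(z)$. In this way we may assume that $H^1_t=b$ on $U_2$ for all $t$.

\smallskip\noindent\emph{Step 3: construction of $H'$.}
Apply Lemma \ref{lem:gp} to two disjoint copies of $Z\times I$, mapped to $Y$ by $H^1$ and by $(z,t)\mapsto\bar g(z)$. Let $W_0$ consist of $(Z\times\partial I)\cup(U_2\times I)$ in the first copy, and the whole second copy. Let $u,v$ be the two inclusions of $T=(\pi^{-1}(K)\setminus\inte U_2)\times I$. The hypothesis holds by \eqref{eq:overK} and because $\Coin(b,\bar g)=C$.

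We obtain a homotopy $H^2$ from $\phi'r$ to $b$, stationary on $U_2$, such that the compact set
\[
\{z\in Z\setminus\inte U_2\mid H^2(z,t)=\bar g(z)\text{ for some }t\}
\]
misses $\pi^{-1}(K)$. It then misses $\pi^{-1}(V')$ for an open neighbourhood $V'$ of $K$. Choose $\kappa':X\to I$ equal to $0$ near $K$ and to $1$ outside $V'$. The homotopy $H'(z,t)=H^2(z,\kappa'(\pi(z))t)$ has the required properties.
\end{proof}

\subsection{Main lemma}

For a pair of spaces $W'\subseteq W$ and a base point in $W$, let $\Phi(W,W')$ be the space of paths in $W$ that start at the base point and end in $W'$. Moving the base point along a path changes this space by a natural homotopy equivalence. If the base point lies in $W'$, then $\pi_i\Phi(W,W')=\pi_{i+1}(W,W')$. A map is \emph{$k$-connected} if its homotopy fibres are $(k-1)$-connected.

\begin{lem}\label{lem:main}
Let $d\geq2$ and $Q=\{q_1,\ldots,q_m\}\subseteq Y$. For any base point $(y_1,\ldots,y_n)\in F_n(Y)$, the map
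\[
\Phi(F_n(Y),F_n(Y\setminus Q))\to\prod_{i=1}^n\prod_{j=1}^m\Phi(Y,Y\setminus\{q_j\}):(\omega_i)_i\mapsto(\omega_i)_{i,j}
\]
is $(2d-3)$-connected. Here the factor $(i,j)$ is based at $y_i$.
\end{lem}

\begin{proof}
Since $F_n(Y)$ is path connected, we may assume that no $y_i$ lies in $Q$. For a connected $d$-manifold $W$ and a finite subset $S$, the pair $(W,W\setminus S)$ is $(d-1)$-connected, by general position. In particular, $\Phi(W,W\setminus S)$ is path connected.

Let $R,S\subseteq Y$ be disjoint finite sets. Then $Y$ is the union of the open sets $Y\setminus R$ and $Y\setminus S$, and each is $(d-1)$-connected relative to their intersection. By the Blakers--Massey theorem \cite[Theorem 6.4.1]{tD}, the map
\[
\pi_i(Y\setminus R,Y\setminus(R\cup S))\to\pi_i(Y,Y\setminus S)
\]
is bijective for $i<2d-2$ and surjective for $i=2d-2$. That is,
\begin{equation}\label{eq:BM}
\Phi(Y\setminus R,Y\setminus(R\cup S))\to\Phi(Y,Y\setminus S)\quad\text{is $(2d-3)$-connected.}
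\end{equation}

We use the following observation twice. Let $\Phi_0\to\Phi_1\to\Phi_2$ be a homotopy fibre sequence with $\Phi_2$ path connected, and $\Phi_1\to\Phi_3$ a map whose restriction to $\Phi_0$ is $k$-connected. Then $\Phi_1\to\Phi_2\times\Phi_3$ is $k$-connected, as one sees by comparing homotopy fibres over $\Phi_2$.

Write $\Psi_n=\Phi(F_n(Y),F_n(Y\setminus Q))$ and $R=\{y_1,\ldots,y_{n-1}\}$. Forgetting the last point defines fibre bundles $F_n(Y)\to F_{n-1}(Y)$ and $F_n(Y\setminus Q)\to F_{n-1}(Y\setminus Q)$, with fibres $Y\setminus R$ and $Y\setminus(R\cup Q)$ \cite{FN}. So we have a homotopy fibre sequence
\[
\Phi(Y\setminus R,Y\setminus(R\cup Q))\to\Psi_n\to\Psi_{n-1}.
\]
By induction all $\Psi_n$ are path connected. By \eqref{eq:BM} and the observation, $\Psi_n\to\Psi_{n-1}\times\Phi(Y,Y\setminus Q)$ is $(2d-3)$-connected. Hence so is
\[
\Psi_n\to\prod_{i=1}^n\Phi(Y,Y\setminus Q).
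\]

Next let $Q'=Q\setminus\{q_m\}$. The triple $(Y,Y\setminus Q',Y\setminus Q)$ gives a homotopy fibre sequence
\[
\Phi(Y\setminus Q',Y\setminus Q)\to\Phi(Y,Y\setminus Q)\to\Phi(Y,Y\setminus Q').
\]
Apply \eqref{eq:BM} with $R=Q'$ and $S=\{q_m\}$. The observation and induction on $m$ show that
\[
\Phi(Y,Y\setminus Q)\to\prod_{j=1}^m\Phi(Y,Y\setminus\{q_j\})
\]
is $(2d-3)$-connected. The lemma follows by composition.
\end{proof}

\subsection{Extending the deformation}

The next lemma is standard for triangulable manifolds. Working in one chart at a time removes that assumption.

\begin{lem}\label{lem:section}
Let $\E\to X_0$ be a Serre fibration with $(p-1)$-connected fibres over a topological $p$-manifold. Let $A\subseteq X_0$ be a closed set whose complement has compact closure. Then every section defined near $A$ agrees near $A$ with a global section.
\end{lem}

\begin{proof}
Let $\sigma$ be a section on an open set $V\supseteq A$, and let $B\subseteq\inte B^+$ be compact cubes in a chart. Triangulate $B^+$ so finely that the union $L$ of the closed simplices meeting $A$ lies in $V$. Let $R$ be the union of the closed simplices missing $A$.

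Since the fibres are $(p-1)$-connected, $\sigma|_L$ extends simplex by simplex to a section $\sigma^+$ on $B^+$. The sections $\sigma^+|_{\inte B^+}$ and $\sigma|_{V\setminus R}$ agree on their common domain, which lies in $L$. Together they form a section near $A\cup B$ that equals $\sigma$ near $A$. Repeat this for finitely many cubes covering $X_0\setminus A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Take $\phi'$, $H'$ and $V$ from Lemma \ref{lem:local}, and put $X_0=X\setminus K$. We define two spaces $\E$ and $\E'$ over $X_0$, topologised as spaces of paths using local trivialisations of the coverings.
\begin{itemize}
\item A point of $\E$ over $x$ is a family of paths $\omega_w$ in $Y$, indexed by the points $w\in\Gamma_f$ over $x$. We require that $\omega_w(0)=\phi'(w)$ and $\omega_w(1)\notin g(x)$, and that the $n$ points $\omega_w(t)$ are distinct for each $t$.
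\item A point of $\E'$ over $x$ is a family of paths $\omega_z$ in $Y$, indexed by $z\in\pi^{-1}(x)$, with $\omega_z(0)=\phi'r(z)$ and $\omega_z(1)\neq\bar g(z)$.
\end{itemize}
Let $\iota:\E\to\E'$ be given by $(\omega_w)_w\mapsto(\omega_{r(z)})_z$.

For $x$ in a small open set, there is a continuous family of homeomorphisms of $Y$ taking $g(x)$ to a fixed set $Q$; one moves the $m$ points inside disjoint charts. Over such an open set, $\E$ is therefore a pullback of the path fibration over $F_n(Y)$ with fibres $\Phi(F_n(Y),F_n(Y\setminus Q))$. There is a similar description of $\E'$. Thus $\E$ and $\E'$ are Serre fibrations locally, and hence globally. On each fibre, $\iota$ is the map of Lemma \ref{lem:main}.

The homotopy $H'$ defines a section $\sigma'$ of $\E'$. Let $\E''$ be the space whose points over $x$ are the pairs $(e,\eta)$, with $e\in\E_x$ and $\eta$ a path in $\E'_x$ from $\iota(e)$ to $\sigma'(x)$. This is again a Serre fibration over $X_0$: to lift a homotopy, first lift $e$ in $\E$, and then lift $\eta$ in $\E'$ relative to its endpoints. Its fibres are $(2d-4)$-connected by Lemma \ref{lem:main}, and $2d-4\geq p-1$.

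Over $V\setminus K$, the section $\sigma'$ consists of constant paths. So constant paths also define sections of $\E$ and $\E''$ there. Let $N\subseteq V$ be a closed neighbourhood of $K$, and apply Lemma \ref{lem:section} to $\E''$ and $A=N\setminus K$. Projecting to $\E$, we find a section of $\E$ over $X_0$ which consists of constant paths over $N\setminus K$.

Extend it by constant paths over $K$. The result is a homotopy of $\phi'$ through fibrewise injective maps, stationary over $N$. Its final map $\phi''$ satisfies $\phi''r\neq\bar g$ everywhere over $X_0$, and $\phi''r=H'_1$ over $K$. Hence $\Coin(\phi''r,\bar g)=C$.
\end{proof}

\section{The Wecken property}\label{sec:wecken}

\subsection{The least number of points}

\begin{thm}\label{thm:points}
Suppose $p\leq2d-3$, and write $w_O=\MC[\bar f_O,\bar g_O]$. Then $\MC[f,g]=\mu(w)$, and the least number of graph intersections in the homotopy class of $(f,g)$ is $\sum_Ow_O$. If these numbers are finite, both are attained by one pair $(f',g)$ with $f'\simeq f$.
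\end{thm}

\begin{proof}
The lower bounds follow from Corollary \ref{cor:lower} and \eqref{eq:C}, so we may assume that all $w_O$ are finite. By Lemma \ref{lem:konig} there is a matching $C$ with $\#(C\cap Z_O)=w_O$ and $\#\pi(C)=\mu(w)$. Choose a pair $(a,b)\simeq(\bar f,\bar g)$ with exactly $w_O$ coincidences in each $Z_O$.

If $p<d$, then all $w_O$ vanish by general position, and $\Coin(a,b)=C=\varnothing$. Otherwise $p\geq d\geq3$. In a connected manifold of dimension at least $2$, any two finite sets of the same size are related by an ambient isotopy. So there is a homeomorphism $\theta$ of $Z$, isotopic to the identity, with $\theta(C)=\Coin(a,b)$. Then $C=\Coin(a\theta,b\theta)$. In both cases Theorem \ref{thm:real} applies to $C$.
\end{proof}

\subsection{The least number of components}

For $p>d$ the coincidence set can often not be made finite, and one counts its path components instead.

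\begin{thm}\label{thm:components}
Suppose $X$ and $Y$ are smooth and $p\leq2d-3$. Let $N$ be the sum of Koschorke's Nielsen numbers of the pairs $(\bar f_O,\bar g_O)$. Then the least number of path components of $\Gamma_{f'}\cap\Gamma_{g'}$, for $f'\simeq f$ and $g'\simeq g$, is $N$. In particular, for $m=1$ the least number of path components of $\Coin(f',g')$ is $N$.
\end{thm}

\begin{proof}
By \cite[Theorem 1.10]{koschorke}, $N$ is the least number of path components of $\Coin(a,b)$ for $(a,b)\simeq(\bar f,\bar g)$. By \eqref{eq:C} this gives the lower bound. For $p<d$ the result follows from Theorem \ref{thm:points}, so let $p\geq d\geq3$, and let $(a,b)$ attain the minimum.

Fix a Riemannian metric on $Y$. On the open set where the distance from $a$ to $b$ is less than the injectivity radius, write $a=\exp_bv$ for a section $v$ of $b^*TY$. Let $U_1,\ldots,U_k$ be the components of this open set that contain zeros of $v$; then $k\leq N$. Give $b^*TY$ a smooth structure. After a small perturbation near its zeros, $v$ is smooth there and transverse to the zero section. Its zero set $C_0\subseteq\bigcup_iU_i$ is now a closed submanifold of dimension $p-d$.

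Since $2(p-d)<p$, the immersion $\pi|_{C_0}$ can be $C^1$-approximated by embeddings. These lift to embeddings in $Z$ that are ambient isotopic to the inclusion. So, after composing $a$ and $b$ with a diffeomorphism isotopic to the identity, we may assume that $\pi$ is injective on $C_0$.

As $p\geq3$ and $\pi(C_0)$ has codimension at least $3$, we can join the components of each $C_0\cap U_i$ by finitely many arcs in $U_i$, such that $\pi$ is injective on the union $C$ of $C_0$ and all the arcs. Multiply $v$ by a function $Z\to I$ which vanishes exactly on the arcs and equals $1$ outside a compact subset of $\bigcup_iU_i$. This deforms $(a,b)$ to a pair with coincidence set $C$. The set $C$ is a matching with at most $N$ path components, and $\dim C\leq\max\{p-d,1\}\leq d-2$. Theorem \ref{thm:real} completes the proof.
\end{proof}

\section{Formulas for the Nielsen number}\label{sec:formulas}

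\subsection{A closed formula up to one}

Let all $w_O$ be finite. Let $\bar A$ be the matrix with entry $w_O/\#O$ in each position of $O$, and put $\nu=\|\bar A\|$.

\begin{thm}\label{thm:rounding}
We have $\lceil\nu\rceil\leq\mu(w)\leq\lceil\nu\rceil+1$. If every orbit in $E$ is the product of an orbit in $f(x_0)$ and an orbit in $g(x_0)$, then $\mu(w)=\lceil\nu\rceil$.
\end{thm}

The upper bound is an instance of the iterative rounding of Kir\'aly, Lau and Singh for degree bounded matroid bases \cite{KLS}. We include the argument in the case we need.

\begin{proof}
The group $\Pi$ acts on $E$ through a subgroup of $\Sigma_n\times\Sigma_m$. The average over this subgroup of any matrix $A$ in \eqref{eq:mu} is $\bar A$. Since $\|\cdot\|$ is convex and invariant, $\|A\|\geq\nu$. This proves the lower bound.

Put $k=\lceil\nu\rceil$. For a real matrix $A$, let $\lceil A\rceil$ be obtained by rounding up each entry, and call a line $L$ \emph{heavy} if $\lceil A\rceil(L)\geq k+2$. Call $A$ \emph{good} if its entries are non-negative, $A(O)=w_O$ for all $O$, and $A(L)\leq k$ for every heavy line. The matrix $\bar A$ is good. Choose a good matrix $A$ for which the set $T$ of positions with non-integer entries has the fewest elements. If $T$ is empty, no line is heavy, and $\mu(w)\leq\|A\|\leq k+1$.

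Suppose $T\neq\varnothing$, and put $\delta=\lceil A\rceil-A$. Each heavy line has $\delta(L)\geq2$, and each position lies on two lines. So there are at most $\delta(T)$ heavy lines, and equality requires both lines through each position of $T$ to be heavy. If an orbit $O$ meets $T$, then $\sum_{e\in O\cap T}(1-\delta_e)$ is a positive integer, as it is the sum of the fractional parts of the entries in $O$. So at most $\#T-\delta(T)$ orbits meet $T$.

For a real matrix $B$ supported on $T$, consider the equations
\[
B(L)=0\quad(L\text{ heavy}),\qquad B(O)=0\quad(O\cap T\neq\varnothing).
\]
There are at most $\#T$ of them. If there are exactly $\#T$, they are dependent, because the equations for the heavy rows and those for the orbits both add up to $B(T)=0$. Hence there is a solution $B\neq0$. Let $t>0$ be minimal such that $A+tB$ has an integer entry in $T$. Then $A+tB$ is non-negative and $\lceil A+tB\rceil\leq\lceil A\rceil$, so no new line is heavy. Thus $A+tB$ is good, contradicting the choice of $A$.

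Finally, suppose each orbit is a product $P\times Q$ of orbits. Take $w_{P\times Q}$ tokens labelled $(P,Q)$. The number of tokens with first label $P$ is the sum of the rows of $\bar A$ in $P$, so it is at most $k\cdot\#P$. Assign to each of these tokens a row in $P$, using each row at most $k$ times. Assign columns in the same way, using the second labels. Counting the tokens in each position gives a matrix $A$ with $A(O)=w_O$ and $\|A\|\leq k$.
\end{proof}

Combining this with Theorems \ref{thm:classical} and \ref{thm:points}, we find:

\begin{cor}\label{cor:split}
Suppose $p=d\geq3$. If $f$ or $g$ is split, then $\MC[f,g]=\lceil\nu(f,g)\rceil$. If $f=\{f_1,\ldots,f_n\}$ and $g=\{g_1,\ldots,g_m\}$ are both split, then
\[
\MC[f,g]=\max\Bigl\{\max_i\sum_{j=1}^mN(f_i,g_j),\ \max_j\sum_{i=1}^nN(f_i,g_j)\Bigr\}.
\]
\end{cor}

\subsection{Both values occur}

\begin{ex}
On the torus $\RR^d/\ZZ^d$ with $d\geq3$, consider the $2$-valued maps
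\begin{align*}
f(t)&=\{(\tfrac{t_1+i}{2},t_2,\ldots,t_d)\mid i=0,1\},\\
g(t)&=\{(0,\tfrac{t_1+j}{2},0,\ldots,0)\mid j=0,1\},
\end{align*}
and let $g_0$ be a constant $2$-valued map. For both pairs $(f,g)$ and $(f,g_0)$ there are two orbits of size two, and each $\bar f_O-\bar g_O$ is a homeomorphism onto the torus. So all $N_O$ equal $1$, and $\nu=1$.

For $(f,g_0)$ the orbits are the columns, and the identity matrix shows that $\MC[f,g_0]=1$. For $(f,g)$ they are the diagonal and the antidiagonal. Any position on the first shares a line with any position on the second, so $\MC[f,g]=2$.
\end{ex}

The next example shows that deciding between the two values can be a deep combinatorial problem.

\begin{ex}
Let $\Lambda$ be a finite group of order $n$. Let $X$ be a connected sum of copies of $S^1\times S^2$ whose free fundamental group maps onto $\Lambda$, and let $Y=S^3$ be the group of unit quaternions. Since $F_n(S^3)$ is connected, there is an $n$-valued map $g:X\multimap S^3$ which factors through a wedge of circles, such that $\Pi$ acts on $g(x_0)$ by the left regular action of $\Lambda$. Choose $h:X\to S^3$ of degree one, and put $f(x)=h(x)\cdot g(x)$.

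The orbits in $E=\Lambda\times\Lambda$ are the sets $\{(a,b)\mid a^{-1}b=c\}$ for $c\in\Lambda$. Each $\bar g_O$ factors through a graph, so it is null-homotopic. Each $\bar f_O$ is the product of $h\pi$ with such a map, so it has degree $n$. As $S^3$ is simply connected, $N_O=1$ for all $O$, and $\nu(f,g)=1$.

Hence $\MC[f,g]=1$ if there is a permutation $\theta$ of $\Lambda$ such that $a\mapsto a^{-1}\theta(a)$ is also a permutation, and $\MC[f,g]=2$ otherwise. By the Hall--Paige conjecture, proved by Wilcox, Evans and Bray (see \cite{evans}), such a permutation exists unless the Sylow $2$-subgroups of $\Lambda$ are non-trivial and cyclic. So $\MC[f,g]=2$ precisely for those groups.
\end{ex}

\section{The remaining dimensions}\label{sec:rest}

\subsection{Maps to the circle}

Let $Y=S^1=\RR/\ZZ$. For a single-valued map $a:X\to S^1$, write $a/n$ for the $n$-valued map $x\mapsto\{y\mid ny=a(x)\}$.

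Every $n$-valued map $f$ is homotopic to one of this form. Indeed, list the lifts to $\RR$ of the points of $f(x)$ as an increasing sequence $(y_i)_{i\in\ZZ}$, so that $y_{i+n}=y_i+1$. Move $y_i$ linearly to $(y_i+\cdots+y_{i+n-1})/n$. This does not depend on where the numbering starts, it keeps the sequence increasing, and it ends with equally spaced points. For $X=S^1$, the degree of $a$ is the degree of $f$ in the sense of Brown, to whom this normal form is due in that case \cite{brown-circle}.

\begin{thm}\label{thm:circle}
The equality \eqref{eq:reduction} holds whenever $d=1$. If moreover $X=S^1$, and $f$ and $g$ have degrees $\alpha$ and $\beta$, then
\[
\MC[f,g]=\left\lceil\frac{|m\alpha-n\beta|}{\min\{n,m\}}\right\rceil .
\]
\end{thm}

For comparison, the least number of graph intersections is $|m\alpha-n\beta|$, by \cite{GSZ}.

\begin{proof}
We may assume $f=a/n$ and $g=b/m$. Put $c=ma-nb$, so that $nm(\bar f-\bar g)=c\pi$.

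If $c$ is null-homotopic, let $\tilde c:X\to\RR$ be a lift, and deform $a$ to $a+(\frac12-\tilde c)/m$. Then $c$ becomes the constant $\frac12$, so there are no coincidences, and both sides of \eqref{eq:reduction} vanish.

Suppose $c$ is not null-homotopic. Then it is non-trivial on every finite index subgroup of $\Pi$, so each $\bar f_O-\bar g_O$ is non-trivial on $\pi_1(Z_O)$. If $p\geq2$, a map $Z_O\to S^1$ with finitely many zeros is trivial on $\pi_1$, because loops can avoid the zeros. So both sides of \eqref{eq:reduction} are infinite, by Corollary \ref{cor:lower}.

There remains the case $X=\RR/\ZZ$, $a(x)=\alpha x$, $b(x)=\beta x$ with $D=m\alpha-n\beta\neq0$. After a reflection of $X$ we have $D>0$. Put $k=\lceil D/\min\{n,m\}\rceil$. The map $\bar f-\bar g$ has total degree $D$, so $\sum_O\MC[\bar f_O,\bar g_O]\geq D$. A matrix in $\NN^{n\times m}$ with total sum at least $D$ has a line sum at least $k$. So the right side of \eqref{eq:reduction} is at least $k$. By Corollary \ref{cor:lower}, it suffices to find $f'\simeq f$ with $\#\Coin(f',g)\leq k$.

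For $i,j\in\ZZ$, put
\[
u_i(j)=\frac1k\left\lfloor\frac{k(nj-mi)}{D}\right\rfloor .
\]
Since $kn\geq D$ and $km\geq D$, this is strictly increasing in $j$ and strictly decreasing in $i$. Extend each $u_i$ to a homeomorphism of $\RR$ by linear interpolation. Then
\[
u_{i+1}<u_i,\qquad u_{i+n}(t+m)=u_i(t),\qquad u_{i+\alpha}(t+\beta)=u_i(t)-1 .
\]
Therefore the functions $f'_i(x)=(\beta x+u_i^{-1}(x))/m$ satisfy
\[
f'_i<f'_{i+1},\qquad f'_{i+n}=f'_i+1,\qquad f'_i(x+1)=f'_{i+\alpha}(x).
\]
Any family with these three properties defines an $n$-valued map of the circle. They are preserved by convex combinations, and they hold for the lifts $f_i(x)=(\alpha x+i)/n$ of $f$. So we obtain a map $f'\simeq f$. At a coincidence $x$ of $f'$ and $g$, some $u_i^{-1}(x)$ is an integer, so $x\in\frac1k\ZZ$. This leaves at most $k$ points of the circle.
\end{proof}

\subsection{Counterexamples for $p\geq2d-2$}

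\begin{thm}\label{thm:counter}
Let $d\geq2$, $p\geq2d-2$ and $(n,m)\neq(1,1)$. There are closed orientable smooth manifolds $X$ and $Y$ of dimensions $p$ and $d$, and split maps $f=\{f_1,\ldots,f_n\}$ and $g=\{g_1,\ldots,g_m\}$ from $X$ to $Y$, such that $\MC[f_i,g_j]=0$ for all $i$ and $j$, but $\MC[f,g]>0$.
\end{thm}

Write $S=S^{d-1}$. The two projections give a basis $\xi,\eta$ of $H^{d-1}(S\times S;\ZZ/2)$. For maps $u,v:S\times S\to\RR^d$ without coincidences, let $\ell(u,v)$ be the pullback of the generator of $H^{d-1}(\RR^d\setminus\{0\};\ZZ/2)$ under $u-v$. This class is symmetric in $u$ and $v$, and invariant under homotopies without coincidences.

\begin{lem}\label{lem:triangle}
If $u_1,u_2,u_3:S\times S\to\RR^d$ are pairwise without coincidences, then at least two of the classes $\ell(u_1,u_2)$, $\ell(u_2,u_3)$, $\ell(u_3,u_1)$ are equal.
\end{lem}

\begin{proof}
Call the classes $a,b,c$. The Arnold--Cohen relation in the cohomology of $F_3(\RR^d)$ \cite{cohen} gives $ab+bc+ca=0$. Every class in $H^{d-1}(S\times S;\ZZ/2)$ has square zero, so $(a+b)(a+c)=0$. But the product of any two distinct elements of $\{\xi,\eta,\xi+\eta\}$ is non-zero.
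\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
First let $p=2d-2$ and $(n,m)=(2,1)$, and take $X=S\times S$.

To construct $Y$, take a Schottky group of rank two, generated by orientation-preserving M\"obius transformations that pair four disjoint closed round balls in $S^d=\RR^d\cup\{\infty\}$. It acts freely on its domain of discontinuity $\Omega$. The quotient $Y$ is a closed orientable manifold, the connected sum of two copies of $S^1\times S^{d-1}$. The complement $P$ of the four balls lies in $\Omega$ and embeds in $Y$. The interior of each ball contains a fixed point of a generator, which lies outside $\Omega$. We may assume that one of these points is $\infty$. Call the others $a_1,a_2,a_3$. Then
\[
P\subseteq\Omega\subseteq\RR^d\setminus\{a_1,a_2,a_3\}.
\]
Enlarge the balls around $a_1,a_2,a_3$ slightly, to disjoint round balls $B_1,B_2,B_3$ with boundaries in $P$.

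For $i=1,2$, let $e_i:S\to\partial B_i$ have degree one, with both maps constant on the same disc $D\subseteq S$. Join $B_1$ to $B_3$ by a smooth arc in $P$ that misses $B_2$. Let $e_0:S\to P$ parametrise the boundary of a thin regular neighbourhood of the union of $B_1$, $B_3$ and this arc. The images of $e_0,e_1,e_2$ are pairwise disjoint.

The map $e_1-e_2:S\to\RR^d\setminus\{0\}$ has degree zero, since $B_1$ and $B_2$ are separated by a hyperplane. Let $y_2$ be the point $e_2(D)$. Change $e_1$ on $D$ so that it runs along an arc in $P\setminus\{y_2\}$ and then wraps once around a small sphere centred at $y_2$. The new map $e_1'$ is homotopic to $e_1$ in $P$. It has no coincidences with $e_2$, and $e_1'-e_2$ has degree $\pm1$. Define maps into $P\subseteq Y$ by
\[
f_1(x,x')=e_1'(x),\qquad f_2(x,x')=e_2(x),\qquad g(x,x')=e_0(x').
\]
Then $f=\{f_1,f_2\}$ is $2$-valued, and $\MC[f_1,g]=\MC[f_2,g]=0$.

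Suppose $(f,g)$ is homotopic to a pair without coincidences. Lift the homotopies of $f_1,f_2,g$ to $\Omega$, starting in $P$, and call the final maps $f_1',f_2',g'$. They are pairwise without coincidences. Throughout the homotopy the lifts avoid the points $a_k$, and the first two have no coincidences. Hence $\ell(f_1',f_2')=\xi$, and the classes $\ell(-,a_k)$ keep their initial values:
\[
\begin{array}{c|ccc}
 & a_1 & a_2 & a_3\\ \hline
f_1' & \xi & 0 & 0\\
f_2' & 0 & \xi & 0\\
g' & \eta & 0 & \eta
\end{array}
\]
Lemma \ref{lem:triangle}, applied to $(f_1',g',a_1)$ and $(f_1',g',a_3)$, gives
\[
\ell(f_1',g')\in\{\xi,\eta\}\cap\{0,\eta\}=\{\eta\}.
\]
Applied to $(f_2',g',a_2)$ and $(f_2',g',a_3)$, it gives
\[
\ell(f_2',g')\in\{\xi,0\}\cap\{0,\eta\}=\{0\}.
\]
So the triple $(f_1',f_2',g')$ has three distinct classes $\xi,\eta,0$, which contradicts the same lemma. Thus $\MC[f,g]>0$.

For general $(n,m)$ we may assume $n\geq2$, by symmetry. Add constant factors to $f$ and $g$, with distinct values outside the images of $e_0,e_1,e_1',e_2$. Then all $\MC[f_i,g_j]$ still vanish, and a homotopy removing all coincidences would restrict to one for the original pair. For $p>2d-2$, compose with the projection $S\times S\times(S^1)^{p-2d+2}\to S\times S$. A homotopy removing all coincidences would restrict to one on a slice.
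\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The equality holds for $p\leq2d-3$ by Theorem \ref{thm:points}, and for $d=1$ by Theorem \ref{thm:circle}. In all other cases, Theorem \ref{thm:counter} gives a pair for which the right side is zero and the left side is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wecken}]
For $p=d\neq2$ we have $\MC[\bar f_O,\bar g_O]=N_O$, by Theorem \ref{thm:classical} and the sentence following it. If $d\geq3$, then $p\leq2d-3$, and Theorem \ref{thm:points} gives $\MC[f,g]=N(f,g)$ together with the assertions about $f'$. If $d=1$, the equality follows from Theorem \ref{thm:circle}. The comparison with $\nu(f,g)$ is Theorem \ref{thm:rounding}.
\end{proof}

\end{document}
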